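\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}\newcommand{\fD}{\mathfrak D}\newcommand{\fE}{\mathfrak E}
\newcommand{\bB}{\mathbf B}\newcommand{\bP}{\mathbf P}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
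\DeclareMathOperator{\Kar}{Kar}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\lead}{lt}

\begin{document}

\title{Finite Graphical Calculi for Induction and Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a large class of towers $A_n=\End(X^{\otimes n})$, the 2-category of bimodules has a diagrammatic presentation with finitely many generators and relations. The class contains the Temperley--Lieb, Brauer, partition, planar partition, Motzkin, rook-Brauer, rook and planar rook towers, over any commutative ring and at every parameter. It also contains the centralizer tower of every finite-dimensional representation of a quantum group at generic $q$, and of every saturated tilting module at arbitrary $q$. In general the presentation is one of 2-categories with cokernels. At generic or positive parameters we obtain an ordinary presentation and a basis theorem. The same method proves that Kuperberg's spider is finitely presented in every Lie type. Moreover, in each type, one finite presentation over $\Z[q^{\pm1}]$ describes the monoidal category of tilting modules over all fields and at all $q$.
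\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An object $X$ of a linear monoidal category determines a tower of algebras
\[
A_0\to A_1\to A_2\to\dotsb,\qquad A_n=\End(X^{\otimes n}).
\]
Group algebras of symmetric groups, the classical diagram algebras, and the centralizer algebras of quantum groups all arise in this way. Induction $S_+$ and restriction $S_-$ along the tower generate a 2-category, and one would like to describe it by finitely many pictures subject to finitely many local relations. The prototype is Khovanov's Heisenberg category \cite{Kho14}, together with its higher-level versions \cite{MS18,Bru18}.

Harper and Samuelson \cite{HS25} began the corresponding study for the Temperley--Lieb tower. Savage \cite{Sav26} then found a finite presentation, proved a basis theorem, and identified the Karoubi envelope of his 2-category with the 2-category of all Temperley--Lieb bimodules. His results require semisimplicity. He asks what happens at other parameters, in particular at $\delta=0$. He also asks for calculi for seven other towers of diagram algebras.

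There are two obstacles. Outside the semisimple case, $S_+$ and $S_-$ need not be biadjoint. For instance, over a field, $\mathrm{TL}_3(0)$ has dimension five, so it is not projective over the two-dimensional local algebra $\mathrm{TL}_2(0)$. In addition, the proofs in \cite{Sav26} reduce arbitrary diagrams to normal forms. This cannot be imitated for a general quantum group, where one does not even start with a presentation of the algebras $A_n$.

The purpose of this paper is to prove a presentation theorem that avoids both obstacles. In Section~\ref{sec:towers} we introduce a finiteness condition on a tower, which we call \emph{locality}. Its main requirement is a Mackey formula in the form of an exact sequence
\[
\textstyle\bigoplus_j S_+^{b_j}S_-^{b_j}\longrightarrow\bigoplus_i S_+^{a_i}S_-^{a_i}\longrightarrow S_-S_+\longrightarrow0,
\]
where the sums are finite and the maps are diagrams independent of $n$. To a local tower we attach a finitely presented 2-category $\fD^+$ with only one adjunction. Theorem~\ref{presentation} states that the 2-category of all finitely presented bimodules is obtained from $\fD^+$ by adjoining cokernels and declaring two sequences to be exact. Thus cokernels take the place that direct summands have in \cite{Sav26}.

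We then prove locality for two families of towers. Theorem~\ref{diagramlocal} treats the Temperley--Lieb tower and all seven towers on Savage's list, over any commutative ring and for every $\delta$. Here one can take all $a_i$ and $b_j$ to be at most three. For the Temperley--Lieb and Brauer towers, Proposition~\ref{explicit} gives shorter Mackey formulas, with one and three relations respectively.

Our main finiteness result is Theorem~\ref{quantumlocal}. It shows that the tower $\End_{U_q(\mathfrak g)}(V^{\otimes n})$ is local for every reductive $\mathfrak g$ and every finite-dimensional $V$ when $q$ is generic. For arbitrary $q$, and in any characteristic, the same holds for every tilting module $V$ satisfying a saturation condition. The tower of \cite{Sav26} corresponds to the vector representation of $\mathfrak{sl}_2$. The proof passes to leading terms of intertwiners, which form a module over a noetherian monoid algebra.

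For diagram algebras at transcendental $\delta$, and for quantum groups at real $q>0$, cokernels are not needed. Theorem~\ref{basis} gives a finitely presented 2-category $\fD$ whose incarnation functor is locally full and faithful. Its Karoubi envelope is the 2-category of bimodules, and its 2-morphism spaces have bases indexed by bridges.

Locality also has a consequence that does not mention induction or restriction. Kuperberg \cite{Kup96} asked for generators and relations for the \emph{spider} of $\mathfrak g$, the monoidal category of tensor products of fundamental $U_q(\mathfrak g)$-modules. Explicit answers include rank two \cite{Kup96}, type $A$ \cite{CKM14} and type $C$ \cite{BERT21}. Finite presentations exist for all planar algebras of finite depth \cite{KT11}, but spiders have infinite depth. Theorem~\ref{spider} shows that the spider is finitely presented in every type, and that this remains true for tilting modules over $\Z[q^{\pm1}]$. We know of no earlier proof of this, even at generic $q$.

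Several of our tools come from earlier work. Theorem~\ref{presentation} is a monadicity argument, in the spirit of the uniqueness theorems for minimal categorifications \cite{CR08,Rou08a}. Presentations by one adjunction and inversion relations follow \cite{Rou08a,Bru18}. The modules of Section~\ref{sec:towers} are a graded form of Tambara's distributors \cite{Tam06}, and we use them much as FI-modules are used in \cite{CEF15}. The factorizations in Section~\ref{sec:diagram} refine the triangular decompositions of \cite{SS22}, and Proposition~\ref{explicit} rests on the algebraic basic construction studied in \cite{GG11}. Leading terms of intertwiners go back to \cite{PRV67}. The idea that highest weight vectors can be produced by maps of bounded size underlies Elias's light ladders \cite{Eli15}.

We finish with what is left open. At non-semisimple parameters we obtain a presentation, but no bases for the 2-morphism spaces; see \cite{GM26} for the centre of the Temperley--Lieb algebra. For quantum groups we prove that a finite list of relations suffices, but we do not write one down, so Kuperberg's request for explicit relations is not answered here. We do not know whether the saturation condition can be removed. Finally, we do not consider the higher central charges or Kac--Moody actions proposed in \cite{Sav26}.

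\section{Towers}\label{sec:towers}

In this section, we define local towers and show that their underlying monoidal categories are finitely presented. All categories and functors are linear over a nonzero commutative ring $\kk$.

Let $X$ be an object of a strict monoidal category, let $A_n=\End(X^{\otimes n})$, and let $I_n\in A_n$ be the identity. We write $I=I_1$. We call $(A_n)$ a \emph{tower} if $A_0=\kk$ and each $A_n$ is free of finite rank over $\kk$. The algebra $A_n$ acts on $A_{r+n}$ through $f\mapsto I_r\otimes f$, and $\otimes_n$ denotes the tensor product over $A_n$. Let $\cA$ be the monoidal category with objects $\N$, with $\End(n)=A_n$, and with no nonzero morphisms between distinct objects.

\subsection{Locality}

\begin{defin}
A \emph{Tambara module} $M$ is a sequence of $A_n$-bimodules $M(n)$, $n\in\N$, with bilinear maps $\boxtimes\colon M(n)\times A_m\to M(n+m)$ such that
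\[
t\boxtimes I_0=t,\qquad (t\boxtimes f)\boxtimes g=t\boxtimes(f\otimes g),\qquad
(x\otimes f)(t\boxtimes g)(y\otimes h)=(xty)\boxtimes(fgh).
\]
\end{defin}

Tambara modules form an abelian category, with kernels and cokernels computed in each degree. We need two families of examples:
\begin{align*}
\bB_r(n)&=A_{r+n}, & t\boxtimes f&=t\otimes f,\\
\bP_a(n)&=A_n\otimes_{n-a}A_n, & (x\otimes_{n-a}y)\boxtimes f&=(x\otimes f)\otimes_{n+m-a}(y\otimes I_m).
\end{align*}
Here $f\in A_m$, and $\bP_a(n)=0$ for $n<a$. An element $t\in M(a)$ determines a morphism $\bP_a\to M$ by $x\otimes_{n-a}y\mapsto x(t\boxtimes I_{n-a})y$, and this gives $\Hom(\bP_a,M)=M(a)$. Thus $\bP_a$ is free on one generator of degree $a$, and we may speak of finitely generated and finitely presented Tambara modules.

\begin{defin}
The tower is \emph{local} if every $\bB_r$ is finitely generated and $\bB_1$ is finitely presented. A \emph{Mackey presentation} is an exact sequence
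\begin{equation}\label{mackey}
\textstyle\bigoplus_j\bP_{b_j}\longrightarrow\bigoplus_i\bP_{a_i}\longrightarrow\bB_1\longrightarrow0
\end{equation}
with finite sums. It is specified by elements $g_i\in A_{1+a_i}$ and $\rho_{ij}\in\bP_{a_i}(b_j)$.
\end{defin}

\subsection{The monoidal category of a local tower}

A strict monoidal category is \emph{finitely presented} if its objects are the words in a finite alphabet and its morphisms are given by finitely many generators and relations.

\begin{prop}\label{Afp}
If the tower is local, then $\cA$ is finitely presented.
\end{prop}

\begin{proof}
Choose $k$ with all $a_i,b_j\le k$, choose $l$ such that $\bB_k$ is generated in degrees at most $l$, and put $N=k+l+1$. Let $\tilde\cA$ be the monoidal category generated by one object and by bases of $A_0,\dots,A_N$. Its relations are those that express identities, composites and tensor products on at most $N$ strands in these bases. The map $\tilde A_n\to A_n$ on endomorphism algebras is bijective for $n\le N$. Suppose that it is bijective up to some $n\ge N$.

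The spaces $\tilde A_{1+m}$ for $m\le n$, extended by zero for $m>n$, form a Tambara module. The elements $g_i$ satisfy the relations $\rho_{ij}$ in this module, so it receives a morphism from $\bB_1$. In degree $n$ we obtain a bimodule map $s\colon A_{1+n}\to\tilde A_{1+n}$ that splits the projection and fixes $A_N\otimes I_{1+n-N}$. The algebra $\tilde A_{1+n}$ is generated by this subspace and $I\otimes A_n$. It therefore suffices to show that the image of $s$ is closed under multiplication.

As a bimodule, the image is generated by $A_{1+k}\otimes I_{n-k}$. So consider a product
\[
(g\otimes I_{n-k})(I\otimes x)(g'\otimes I_{n-k}),\qquad g,g'\in A_{1+k},\quad x\in A_n=\bB_k(n-k).
\]
By the choice of $l$, we may assume that $x=(I_k\otimes z)(x_0\otimes I_{n-k-l})(I_k\otimes z')$ with $x_0\in A_{k+l}$. The factors $z$ and $z'$ commute with $g$ and $g'$. After moving them to the outside, the middle factor lies in $A_N\otimes I_{1+n-N}$. Hence the product lies in the image of $s$.
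\end{proof}

\section{The diagrammatic 2-category}\label{sec:calculus}

In this section, we fix a local tower with a Mackey presentation, and we present its 2-category of bimodules. We suppress associativity and unit constraints, and \emph{2-functor} means pseudofunctor. Isomorphisms of 2-functors are the identity on objects.

\subsection{Generators and relations}

The 2-category $\fD^+$ has objects $\N$ and generating 1-morphisms $S_+\colon n\to n+1$ and $S_-\colon n+1\to n$. We draw them as upward and downward strands, and write $1_n$ for the identity of $n$. The generating 2-morphisms are a cup, a cap, and coupons:
\[
\eta\colon1_n\to S_-S_+1_n,\qquad \epsilon\colon S_+S_-1_{n+1}\to1_{n+1},\qquad [f]\colon S_+^a1_n\to S_+^a1_n\quad(f\in A_a).
\]
The cup and cap satisfy the zigzag relations. The coupons are linear in $f$ and satisfy
\[
[I_a]=1,\qquad [fg]=[g][f],\qquad [f\otimes g]=[f]\otimes[g].
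\]
By Proposition~\ref{Afp}, finitely many coupons and relations suffice. Here and below, a diagram is counted once, whatever the labels of its regions. We pass to the additive envelope, where a word with a negative region label is zero.

Write $\eta_a\colon1\to S_-^aS_+^a$ and $\epsilon_a\colon S_+^aS_-^a\to1$ for nested cups and caps, and $[f]^\vee\in\End(S_-^a)$ for the mate of $[f]$. For $g\in A_{1+a}$ and $x,y\in A_b$ with $b\ge a$, define
\[
\mu(g)=
\begin{tikzpicture}[baseline=-0.5ex]
\draw[->] (-0.8,0.8)--(-0.8,-0.25) arc(180:360:0.3)--(-0.2,0.8);
\draw[very thick,->] (0.2,-0.8) node[below]{$\scriptstyle a$}--(0.2,0.25) arc(180:0:0.3)--(0.8,-0.8);
\node[draw,fill=white,minimum width=0.8cm] at (0,0){$\scriptstyle g$};
\end{tikzpicture}
\colon S_+^aS_-^a\to S_-S_+,\qquad
\nu(x,y)=
\begin{tikzpicture}[baseline=-0.5ex]
\draw[very thick,->] (-0.7,-0.8) node[below]{$\scriptstyle a$}--(-0.7,0.8);
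\draw[very thick,<-] (0.7,-0.8) node[below]{$\scriptstyle a$}--(0.7,0.8);
\draw[very thick,->] (-0.3,-0.8)--(-0.3,0.3) arc(180:0:0.3)--(0.3,-0.8);
\node[draw,fill=white,minimum width=0.8cm,minimum height=0.5cm] at (-0.5,-0.1){$\scriptstyle x$};
\node[draw,fill=white,minimum width=0.8cm,minimum height=0.5cm] at (0.5,-0.1){$\scriptstyle y^\vee$};
\end{tikzpicture}
\colon S_+^bS_-^b\to S_+^aS_-^a.
\]
That is, $\mu(g)=(1\otimes\epsilon_a)(1\otimes[g]\otimes1)(\eta\otimes1)$ and $\nu(x,y)=(1\otimes\epsilon_{b-a}\otimes1)([x]\otimes[y]^\vee)$. Sliding coupons around caps shows that $\nu$ is a linear function on $\bP_a(b)$, and that
\[
\mu(g)\nu(x,y)=\mu\big((I\otimes x)(g\otimes I_{b-a})(I\otimes y)\big).
\]
Put $d_0=(\mu(g_i))$ and $d_1=(\nu(\rho_{ij}))$. We then have two complexes:
\begin{align}
\textstyle\bigoplus_jS_+^{b_j}S_-^{b_j}1_n\xrightarrow{\ d_1\ }\bigoplus_iS_+^{a_i}S_-^{a_i}1_n\xrightarrow{\ d_0\ }S_-S_+1_n&\longrightarrow0,& n&\ge0,\label{M}\\
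S_+S_-S_+S_-1_n\xrightarrow{\ \epsilon\otimes1-1\otimes\epsilon\ }S_+S_-1_n\xrightarrow{\ \epsilon\ }1_n&\longrightarrow0,& n&\ge1.\label{C}
\end{align}

\begin{defin}
A 2-category $\fE$ \emph{has cokernels} if its morphism categories are additive and have cokernels, and these are preserved by composition on either side. A \emph{realization} in such an $\fE$ is a 2-functor $\fD^+\to\fE$ sending \eqref{M} and \eqref{C} to cokernel sequences.
\end{defin}

\subsection{The incarnation functor}

Let $\fB$ be the 2-category with objects $\N$ whose 1-morphisms $n\to m$ are the finitely presented $(A_m,A_n)$-bimodules. Define $\bF\colon\fD^+\to\fB$ by sending $S_+1_n$ and $S_-1_{n+1}$ to $A_{n+1}$ with its two evident bimodule structures. The cup goes to $f\mapsto I\otimes f$, the cap goes to multiplication, and $[f]$ goes to right multiplication by $f\otimes I_n$ on $A_{a+n}$.

The image of \eqref{M} is the degree $n$ part of \eqref{mackey}, and the image of \eqref{C} is the end of a relative bar resolution. So $\bF$ is a realization. We show that it is the universal one.

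\subsection{The presentation theorem}

Fix a realization $\Phi\colon\fD^+\to\fE$, which we omit from the notation when convenient. We may replace $\fE$ by the 2-category with objects $\N$ and morphism categories $\fE(\Phi n,\Phi m)$. Put
\[
L_n=S_+^n1_0,\qquad R_n=1_0S_-^n,\qquad \cE=\fE(0,0).
\]
Coupons give a right action of $A_n$ on $L_n$, and their mates give a left action on $R_n$.

Let $\fB(\cE)$ be the 2-category whose 1-morphisms $n\to m$ are objects of $\cE$ with commuting left $A_m$-action and right $A_n$-action. Composition is the relative tensor product, which is formed by a cokernel. There is a cokernel-preserving 2-functor $\bJ\colon\fB\to\fB(\cE)$ given by $M\mapsto M\otimes_\kk1_0$, where $M\otimes_\kk1_0$ is defined by a finite presentation of the $\kk$-module $M$. Define
\[
\alpha_n\colon\bJ(A_n)\to R_nL_n,\quad x\mapsto(1\otimes[x])\eta_n,\qquad\qquad \beta_n\colon L_n\otimes_nR_n\to1_n,
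\]
where $\beta_n$ is induced by $\epsilon_n$.

For $h\colon n\to m$ in $\fE$, put $\bH(h)=R_mhL_n$. The $\beta_j$ give associative maps $\bH(h)\otimes_j\bH(h')\to\bH(hh')$. By the zigzag relations, the $\alpha_n$ are units for them, and the product of $\alpha_n(x)$ and $\alpha_n(y)$ is $\alpha_n(xy)$. Thus $\bH\colon\fE\to\fB(\cE)$ is a lax 2-functor, and it preserves cokernels.

Both $\bH(S_+1_n)$ and $\bH(S_-1_{n+1})$ equal $R_{n+1}L_{n+1}$. Using $\alpha_{n+1}$ for these letters and taking products, we obtain a map
\[
\alpha_w\colon\bJ\bF(w)\to\bH\Phi(w)
\]
for every word $w$. By the zigzag relations, $\alpha_w=\alpha_{a+n}$ for $w=S_+^a1_n$, and $\alpha_w=\alpha_{n+1}$ for $w=S_-S_+1_n$.

\begin{lem}\label{natural}
The maps $\alpha_w$ are natural with respect to the 2-morphisms of $\fD^+$.
\end{lem}

\begin{proof}
They are compatible with horizontal composition, so it suffices to check the generators. We have $\bH([f])\alpha_{a+n}(x)=\alpha_{a+n}(x(f\otimes I_n))$ and $\bH(\eta)\alpha_n(x)=\alpha_{n+1}(I\otimes x)$. For $w=S_+S_-1_{n+1}$, the map $\bH(\epsilon)\alpha_w$ sends $x\otimes_ny$ to the product of $\alpha_{n+1}(x)$ and $\alpha_{n+1}(y)$. This is $\alpha_{n+1}(xy)$.
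\end{proof}

\begin{lem}\label{invertible}
All $\alpha_n$ and $\beta_n$ are invertible.
\end{lem}

\begin{proof}
This is clear for $n=0$. Suppose that it holds up to $n$. Then $\alpha_w$ is invertible whenever all regions of $w$ have labels at most $n$. This applies to the words $S_+^aS_-^a1_n$. Both $\bJ\bF$ and $\bH\Phi$ send \eqref{M} to a cokernel sequence. By Lemma~\ref{natural}, it follows that $\alpha_{S_-S_+1_n}=\alpha_{n+1}$ is invertible.

Under $\alpha_{n+1}$, the map $R_{n+1}\beta_{n+1}$ becomes the canonical isomorphism $A_{n+1}\otimes_{n+1}R_{n+1}\to R_{n+1}$. By \eqref{C}, a 1-morphism $h$ with nonzero target is naturally the cokernel of a map $S_+S_-S_+S_-h\to S_+S_-h$. So a 2-morphism $\varphi$ between such 1-morphisms is invertible as soon as $S_-\varphi$ is. Applying this $n+1$ times shows that $\beta_{n+1}$ is invertible.
\end{proof}

\begin{theo}[Presentation Theorem]\label{presentation}
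Let $(A_n)$ be a local tower. For every realization $\Phi\colon\fD^+\to\fE$, there are a cokernel-preserving 2-functor $\bG\colon\fB\to\fE$ and an isomorphism $\bG\bF\cong\Phi$. This pair is unique up to a unique isomorphism.

In other words, as a 2-category with cokernels, $\fB$ is presented by the generators and relations of $\fD^+$ together with the exactness of \eqref{M} and \eqref{C}.
\end{theo}

\begin{proof}
By Lemma~\ref{invertible}, $\bH$ is a 2-functor. It is an equivalence on each morphism category, with inverse $L_m\otimes_m-\otimes_nR_n$. The $\alpha_w$ form an isomorphism $\bJ\bF\cong\bH\Phi$. So we may take $\bG=\bH^{-1}\bJ$.

For uniqueness, note that $\bF(L_mR_n)$ is the free bimodule $A_m\otimes_\kk A_n$. Every bimodule map from it to some $\bF(w)$ is the image of a 2-morphism of $\fD^+$. Indeed, for a pure tensor $t\in\bF(w)$, the formula for $\alpha_w(t)$ is a diagram $1_0\to R_mwL_n$, and its mate $L_mR_n\to w$ sends $1\otimes1$ to $t$.

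Now suppose that $\bG'$ preserves cokernels and that $\bG\bF\cong\bG'\bF$. By the previous paragraph, this isomorphism is natural on free bimodules. It therefore extends uniquely to their cokernels, and the extension agrees with the given isomorphism on each $\bF(w)$. Compatibility with composition can be checked on free bimodules, where it holds by assumption.
\end{proof}

\section{Diagram algebras}\label{sec:diagram}

In this section, we prove that the classical diagram algebras form local towers. The ring $\kk$ and the parameter $\delta\in\kk$ are arbitrary.

\subsection{The diagram categories}

A \emph{diagram} $m\to n$ is a set partition of $m$ bottom vertices and $n$ top vertices. The partition category is spanned by all diagrams. In the Brauer category all blocks have size two, and in the rook-Brauer category they have size at most two. In the rook category, each block has at most one vertex in each row. The planar diagrams in these four categories span the planar partition, Temperley--Lieb, Motzkin and planar rook categories.

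Composition is stacking. A closed component is replaced by $\delta$, except that an open path is replaced by $1$ in the rook-Brauer, rook, Motzkin and planar rook categories. Let $\cC$ be any of these eight categories, and let $A_n=\cC(n,n)$. We write $x^*$ for the reflection of $x$ in a horizontal line.

Put $d=2$ in the Temperley--Lieb and Brauer cases, and $d=1$ otherwise. Write $j\preceq a$ if $0\le j\le a$ and $j\equiv a\pmod d$. Let $p$ be the unique diagram $d\to0$ in $\cC$.

\begin{lem}\label{pad}
If $m\ge1$, every morphism $x\colon m\to j+j'$ has the form $(I_j\otimes p\otimes I_{j'})\tilde x$.
\end{lem}

\begin{proof}
There is a diagram $i\colon1\to1+d$ with $(I\otimes p)i=I$. Take $p^*\otimes I$ when $d=2$, the diagram with one block in the two partition cases, and $I\otimes p^*$ otherwise. If $j\ge1$, put $\tilde x=(I_{j-1}\otimes i\otimes I_{j'})x$. If $j'\ge1$, use the mirror image. If $j=j'=0$, put $\tilde x=(x\otimes I_d)(I_{m-1}\otimes i)$.
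\end{proof}

Call a diagram $x$ \emph{downward} if its top vertices lie in distinct blocks, each of which contains a bottom vertex. Call it \emph{upward} if $x^*$ is downward.

\begin{lem}\label{elementary}
If a diagram $x$ of $\cC$ is not downward, then $x=cx'$ for diagrams $c\colon j'\to j$ and $x'$ of $\cC$ with $j'<j$. Here $c$ has one block with one or two top vertices that is not a through-strand, and its other blocks are order-preserving through-strands. In the planar cases, the top vertices of the exceptional block are adjacent.
\end{lem}

\begin{proof}
If some top vertex is a singleton, let $c$ create it. Otherwise choose two top vertices in the same block, as close together as possible. They are adjacent in the planar cases. Let $c$ create them by splitting a strand in the two partition cases, and by a cup otherwise.
\end{proof}

In a diagram $r+m\to r+m'$, call the first $r$ vertices of each row \emph{external}, and the others \emph{internal}. The diagram is a \emph{core} if every block contains an external vertex and at most one internal vertex from each row. For a core we have $m,m'\le2r$.

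\begin{lem}\label{core}
Every diagram $h\colon r+m\to r+m'$ of $\cC$ factors in $\cC$ as
\[
h=(I_r\otimes y)(g\otimes I_w)(I_r\otimes x),
\]
with $x$ downward, $y$ upward, and $g\colon r+u\to r+u'$ a core. The factorization is unique up to permutations in $\cC$ of the groups of $u$, $u'$ and $w$ strands. Every composite of this form is a diagram, with coefficient $1$.
\end{lem}

\begin{proof}
Blocks consisting of internal bottom vertices become blocks of $x$. Blocks consisting of internal top vertices become blocks of $y$. In each remaining block, $x$ collapses the internal bottom vertices, if there are any, to one vertex, and $y$ does the same at the top. What remains is a core together with some through-strands. In the planar cases, $x$ and $y$ are planar and the through-strands lie to the right of the core.

Conversely, a composite of the stated form has no closed components. The procedure just described recovers its factors, up to the ordering of the intermediate vertices. In the planar cases this ordering is forced.
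\end{proof}

\subsection{Locality}

The next lemma lets us use morphisms between different objects of $\cC$ without dividing by $\delta$.

\begin{lem}\label{small}
Let $t$ be an object of a small linear category $\cK$. Let $G$ be a right $\cK$-module and $F$ a left $\cK$-module, both generated by their values at $t$. Then $G(t)\otimes_{\End(t)}F(t)\to G\otimes_\cK F$ is an isomorphism.
\end{lem}

\begin{proof}
Given $y\in G(j)$ and $x\in F(j)$, write $y=\sum_ky_ki_k$ and $x=\sum_lp_lx_l$, with $i_k\colon j\to t$ and $p_l\colon t\to j$. Send $y\otimes x$ to
\[
\textstyle\sum_lyp_l\otimes x_l=\sum_{k,l}y_k(i_kp_l)\otimes x_l=\sum_ky_k\otimes i_kx.
\]
The outer expressions show that this is independent of both choices. It is bilinear and balanced over $\cK$, so it defines the inverse map.
\end{proof}

\begin{theo}\label{diagramlocal}
For each of the eight categories, and for all $\kk$ and $\delta$, the tower $(A_n)$ is local. It has a Mackey presentation with all $a_i,b_j\le3$.
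\end{theo}

\begin{proof}
Take $m=m'=n\ge1$ in Lemma~\ref{core}, and put $a=\max(u,u')\le2r$. Using Lemma~\ref{pad} and its reflection, we can enlarge $u$ and $u'$ to $a$, and $w$ to $n-a$. Hence $\bB_r$ is generated in degrees at most $2r$.

Let $M$ be the finitely presented Tambara module generated by $\bB_1(0),\dots,\bB_1(3)$, subject to the relations that hold in $\bB_1$ in degrees at most three. We must show that $M(n)\to A_{1+n}$ is bijective for $n\ge1$.

Fix $a\le\min(3,n)$. Consider morphisms
\[
x\colon n\to u+w,\qquad g\colon1+u\to1+u',\qquad y\colon u'+w\to n,
\]
where $u,u'\preceq a$ and $w\preceq n-a$. There is a unique trilinear symbol $\langle y,g,x\rangle_a\in M(n)$ that equals $y(g\boxtimes I_{n-a})x$ when $u=u'=a$ and $w=n-a$, and that satisfies
\begin{align}
\langle y(h'\otimes I_w),g,(h\otimes I_w)x\rangle_a&=\langle y,(I\otimes h')g(I\otimes h),x\rangle_a,\label{absorb}\\
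\langle y(I_{u'}\otimes h),g,x\rangle_a&=\langle y,g,(I_u\otimes h)x\rangle_a.\label{slide}
\end{align}
This follows by applying Lemma~\ref{small} to each of the variables $u$, $u'$, $w$ in turn. The hypotheses of that lemma hold by Lemma~\ref{pad} and its reflection. The image of the symbol in $A_{1+n}$ is $(I\otimes y)(g\otimes I_w)(I\otimes x)$.

If $a\le2$ and $w\ge1$, then
\begin{equation}\label{shift}
\langle y,g,x\rangle_a=\langle y,g\otimes I,x\rangle_{a+1}.
\end{equation}
Indeed, Lemma~\ref{pad} and the moves \eqref{absorb}, \eqref{slide} reduce this to the case $u=u'=a$, $w=n-a$, where it is a relation of $M$.

Suppose a triple is allowed for both $a$ and $a+d$. Write $x=(I_u\otimes p\otimes I_w)\tilde x$ and $\tilde y=y(I_{u'}\otimes p\otimes I_w)$. Then
\[
\langle y,g,x\rangle_a=\langle\tilde y,g,\tilde x\rangle_a=\langle\tilde y,g\otimes I_d,\tilde x\rangle_{a+d}=\langle y,g\otimes p,\tilde x\rangle_{a+d}=\langle y,g,x\rangle_{a+d}.
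\]
So we may drop the subscript. The symbol is defined whenever $u,u'\le3$ and $u+w,u'+w\preceq n$, and the three moves hold whenever both sides are defined.

Call a triple of diagrams \emph{normal} if $g$ is a core, $x$ is downward and $y$ is upward. We show, by induction on $u+u'+2w$, that the symbol of any triple of diagrams is a multiple of the symbol of a normal triple.

First apply Lemma~\ref{core} to $g$, followed by \eqref{absorb} and \eqref{shift}. This does not increase $u+u'+2w$, so we may assume that $g$ is a core. In particular $u,u'\le2$. Suppose that $x$ is not downward, and consider the one or two vertices supplied by Lemma~\ref{elementary}.
\begin{itemize}
\item If they lie among the last $w$ vertices, then \eqref{slide} decreases $w$.
\item If they lie among the first $u$ vertices, then \eqref{absorb} decreases $u$.
\item Otherwise there is one in each group. By sliding a permutation, we may assume that the second is in position $u+1$; this is automatic in the planar cases. Then \eqref{shift} brings us to the previous case.
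\end{itemize}
The argument is the same if $y$ is not upward.

Thus $M(n)$ is spanned by symbols of normal triples. By \eqref{absorb} and \eqref{slide}, these symbols are unchanged by the permutations in Lemma~\ref{core}. By that lemma, they map bijectively to the diagram basis of $A_{1+n}$.
\end{proof}

\subsection{The Temperley--Lieb and Brauer towers}

Let $e=p^*p\in A_2$, and let $s\in A_2$ be the crossing. We write $e_i$ and $s_i$ for their copies on strands $i$ and $i+1$, counted from the left.

\begin{prop}\label{explicit}
For all $\kk$ and $\delta$, the Temperley--Lieb tower has a Mackey presentation with generators $I\in\bB_1(0)$ and $e\in\bB_1(1)$, and the single relation
\[
e_2=e_2e_1e_2\qquad\text{in }\bB_1(2)=A_3.
\]
For the Brauer tower, one adds the generator $s\in\bB_1(1)$ and the relations
\[
s_1e_2=s_2e_1e_2,\qquad e_2s_1=e_2e_1s_2.
\]
\end{prop}

\begin{proof}
Let $J_n\subseteq A_n$ be the span of the diagrams that are not permutations, and put $H_n=A_n/J_n$. Thus $H_n$ is $\kk$ or the group algebra of the symmetric group.

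For $n\ge1$, bending a strand identifies the map $\bP_1(n)\to A_{n+1}$ given by $e$ with the composition map
\[
\cC(n-1,n+1)\otimes_{n-1}\cC(n+1,n-1)\to A_{n+1}.
\]
By Lemmas~\ref{pad} and~\ref{small}, we may form this tensor product over all objects $j\preceq n-1$. By Lemma~\ref{elementary}, it is then spanned by tensors $y\otimes x$ with $y$ upward and $x$ downward. Up to permutations of the middle strands, these correspond bijectively to the diagrams in $J_{n+1}$. So the map is injective, with image $J_{n+1}$.

Let $M$ be the module with the proposed presentation. It remains to identify the quotient of $M(n)$ by this copy of $\bP_1(n)$ with $H_{n+1}$. The generator $I$ contributes $A_n/A_ne_1A_n=H_n$. This settles the Temperley--Lieb case.

The generator $s$ contributes the quotient of $A_n\otimes_{n-1}A_n$ by the subbimodule generated by $e_1\otimes1$ and $1\otimes e_1$. Let $e_{ab}\in A_n$ be the cup-cap on strands $a$ and $b$. Conjugating by permutations in $A_{n-1}$ gives $e_{1b}\otimes1=0$ in the quotient. For $a,b\ge2$ we then have
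\[
e_{ab}\otimes1=e_{ab}e_{1a}e_{ab}\otimes1=e_{ab}e_{1a}\otimes e_{ab}=0.
\]
The $e_{ab}$ generate $J_n$ as a left ideal, and the same argument applies on the other side. So the contribution is $H_n\otimes_{H_{n-1}}H_n$. Finally, $H_{n+1}\cong H_n\oplus(H_n\otimes_{H_{n-1}}H_n)$ by the double coset decomposition of the symmetric group.
\end{proof}

\section{Quantum groups}\label{sec:quantum}

In this section, we prove locality for centralizer towers in all Lie types. We assume that $\kk$ is noetherian, and we fix $q\in\kk^\times$.

\subsection{Tilting modules}

Fix a root datum of finite type. A \emph{module} will mean a weight module, finitely generated and projective over $\kk$, for Lusztig's divided power form of the quantum group specialized at $q$. For a dominant weight $\lambda$, let $\Delta(\lambda)$ be the Weyl module, with highest weight vector $v_\lambda$. Let $\nabla(\lambda)$ be its contravariant dual, and let $\xi_\lambda\colon\nabla(\lambda)\to\kk$ be evaluation at $v_\lambda$.

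A module is \emph{$\Delta$-filtered} if it has a finite filtration by Weyl modules, and \emph{$\nabla$-filtered} if it has one by dual Weyl modules. It is \emph{tilting} if it has both. We use the following standard facts. See \cite[\S2]{AST18} for a summary over fields, and \cite{Lus93,Kan98,Dot03} and \cite[\S4]{Rou08b} for the integral theory.
\begin{enumerate}
\item[(Q1)] The space $\Hom(\Delta(\lambda),\nabla(\mu))$ is $\kk$ if $\lambda=\mu$, and is zero otherwise. Moreover $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$. Hence Hom spaces between tilting modules are free and commute with base change.
\item[(Q2)] The $\Delta$-filtered modules and the $\nabla$-filtered modules are each closed under tensor products. The two classes are exchanged by left and right duals.
\item[(Q3)] For each $\lambda$ there is a tilting module $T$ \emph{of highest weight $\lambda$}, meaning that its $\lambda$-weight space has rank one and its other weights are smaller. For any such $T$ there is an injection $\Delta(\lambda)\to T$ with $\Delta$-filtered cokernel, and a surjection $T\to\nabla(\lambda)$ with $\nabla$-filtered kernel.
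\item[(Q4)] There are homomorphisms $i\colon\Delta(\lambda+\nu)\to\Delta(\lambda)\otimes\Delta(\nu)$ and $p\colon\nabla(\lambda)\otimes\nabla(\nu)\to\nabla(\lambda+\nu)$ with $i(v_{\lambda+\nu})=v_\lambda\otimes v_\nu$ and $\xi_{\lambda+\nu}p=\xi_\lambda\otimes\xi_\nu$.
\end{enumerate}

Fix a nonzero tilting module $V$. Write $V^n=V^{\otimes n}$ and $A_n=\End(V^n)$. Let $\Gamma_n$ be the set of $\lambda$ such that $\Delta(\lambda)$, or equivalently $\nabla(\lambda)$, is a filtration factor of $V^n$. Put $\Gamma=\{(\lambda,n):\lambda\in\Gamma_n\}$.

\begin{defin}
We call $V$ \emph{saturated} if, for every $(\lambda,n)\in\Gamma$, some direct summand of $V^n$ is a tilting module of highest weight $\lambda$.
\end{defin}

If $\kk$ is a field and the module category is semisimple, then every $V$ is saturated. This covers generic $q$, and also $q=1$ in characteristic zero. Lemma~\ref{exists} below gives examples for all $\kk$ and $q$. From now on we assume that $V$ is saturated.

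\begin{lem}\label{monoid}
The set $\Gamma$ is a finitely generated monoid. Hence $\kk[\Gamma]$ is noetherian.
\end{lem}

\begin{proof}
The set $\Gamma$ depends only on the character of $V$. So we may replace $V$ by a representation of the complex reductive group $G$ with the given root datum. Let $O_n\subseteq\C[G]$ be the span of the matrix coefficients of $V^n$. Then $O=\bigoplus_nO_n$ is a domain generated by $O_1$.

The invariants in $O$ of a maximal unipotent subgroup of $G\times G$ form a finitely generated algebra, by the Had\v{z}iev--Grosshans theorem \cite{Gro97}. By the Peter--Weyl theorem, this domain has one homogeneous basis vector for each element of $\Gamma$. The lemma follows.
\end{proof}

Call a $\Delta$-filtered or $\nabla$-filtered module \emph{$n$-bounded} if its factors are indexed by elements of $\Gamma_n$.

\begin{lem}\label{tor}
Let $Y$ be $\Delta$-filtered and $Z$ be $\nabla$-filtered.
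\begin{enumerate}
\item[(a)] Suppose that $Y$ and $Z$ are $n$-bounded. The functor
\[
B\mapsto\Hom(V^n,Z)\otimes_nB\otimes_n\Hom(Y,V^n)
\]
on $A_n$-bimodules sends $A_{r+n}$ to $\Hom(V^r\otimes Y,V^r\otimes Z)$, by composition. Its higher left derived functors vanish on $A_{r+n}$.
\item[(b)] In general, composition $\Hom(V^n,Z)\otimes_n\Hom(Y,V^n)\to\Hom(Y,Z)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cK_n$ consist of the tilting modules that are summands of finite sums of copies of $V^n$. They are $n$-bounded, by (Q1).

(a) By saturation and (Q3), each factor of $Y$ embeds in an object of $\cK_n$ with $\Delta$-filtered cokernel. By (Q1) and the horseshoe construction, the same is true of $Y$. The cokernel is again $n$-bounded. Iterating, we obtain a resolution $Y\to T^\bullet$ by objects of $\cK_n$, all of whose cokernels are $\Delta$-filtered. Dually, there is a resolution $T_\bullet\to Z$.

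By (Q1), the complexes $\Hom(T^\bullet,V^n)$ and $\Hom(V^n,T_\bullet)$ are projective resolutions of $\Hom(Y,V^n)$ and $\Hom(V^n,Z)$. The latter two modules are free over $\kk$. So the derived functors on $A_{r+n}$ are computed by the double complex $\Hom(V^r\otimes T^\bullet,V^r\otimes T_\bullet)$. By (Q1) and (Q2), its homology is $\Hom(V^r\otimes Y,V^r\otimes Z)$, concentrated in degree zero.

(b) Let $\kappa\in\Gamma_n$ and $\kappa'\notin\Gamma_n$. Choose an exact sequence $0\to\Delta(\kappa)\to T\to C\to0$ as in (a). Since $C$ embeds in an object of $\cK_n$, we have $\Hom(\Delta(\kappa'),C)=0$. Thus $\Ext^1(\Delta(\kappa'),\Delta(\kappa))=0$.

We can therefore reorder the filtration of $Y$ to obtain an $n$-bounded quotient $Y'$ whose kernel has no factors indexed by $\Gamma_n$. Then $\Hom(Y,V^n)=\Hom(Y',V^n)$. Dually, $\Hom(V^n,Z)=\Hom(V^n,Z')$ for an $n$-bounded submodule $Z'\subseteq Z$. By (a) with $r=0$, the map in question is the inclusion $\Hom(Y',Z')\subseteq\Hom(Y,Z)$.
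\end{proof}

\subsection{Leading terms}

For a homomorphism $\varphi\colon U\otimes\Delta(\lambda)\to U'\otimes\nabla(\mu)$, define
\[
\lead(\varphi)\in\Hom_\kk(U,U'),\qquad \lead(\varphi)(u)=(1\otimes\xi_\mu)\varphi(u\otimes v_\lambda).
\]
This linear map has weight $\lambda-\mu$.

\begin{lem}\label{lt}
If $\lead(\varphi)=0$, then $\varphi=0$.
\end{lem}

\begin{proof}
On tensors of weight vectors, the divided power $F_j^{(s)}$ acts as a unit multiple of $1\otimes F_j^{(s)}$, plus terms with a smaller divided power in the second factor. The same holds for $E_j^{(s)}$.

Descending induction on the weights of $\Delta(\lambda)$ shows that $U\otimes v_\lambda$ generates $U\otimes\Delta(\lambda)$ under the $F_j^{(s)}$. The kernel of $1\otimes\xi_\mu$ is stable under these operators. So if $\lead(\varphi)=0$, this kernel contains the image of $\varphi$.

Suppose that the image is nonzero. Choose $\nu$ maximal such that some $z$ in the image has a nonzero component in $U'\otimes\nabla(\mu)_\nu$. Then $\nu\ne\mu$. Since $\nabla(\mu)$ is dual to $\Delta(\mu)$, this component is not killed by $1\otimes E_j^{(s)}$ for some $j$ and some $s>0$. Hence $E_j^{(s)}z$ contradicts the maximality of $\nu$.
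\end{proof}

For a Tambara module $M$, define
\[
M^\flat=\bigoplus_{n\in\N}\ \bigoplus_{\lambda,\mu\in\Gamma_n}\Hom(V^n,\nabla(\mu))\otimes_nM(n)\otimes_n\Hom(\Delta(\lambda),V^n).
\]
We grade $M^\flat$ by $\Gamma$, placing the displayed summand in degree $(\lambda,n)$. The functor $M\mapsto M^\flat$ is right exact.

For each $\gamma=(\nu,m)\in\Gamma$, saturation allows us to choose maps
\[
\Delta(\nu)\xrightarrow{\ g_\gamma\ }V^m\xrightarrow{\ f_\gamma\ }\nabla(\nu)\qquad\text{with}\quad\xi_\nu f_\gamma g_\gamma(v_\nu)=1.
\]
Using the maps of (Q4), define an operator of degree $\gamma$ on $M^\flat$ by
\[
\sigma_\gamma(f\otimes_nt\otimes_ng)=p(f\otimes f_\gamma)\otimes_{n+m}(t\boxtimes I_m)\otimes_{n+m}(g\otimes g_\gamma)i.
\]
It is well defined and natural in $M$. Call $M$ \emph{tame} if there is a graded injection $M^\flat\to W\otimes_\kk\kk[\Gamma]$, with $W$ a finitely generated $\kk$-module, that takes each $\sigma_\gamma$ to multiplication by $\gamma$.

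\begin{lem}\label{tamefg}
If $M$ is tame and each $M(n)$ is finitely generated over $\kk$, then $M$ is finitely generated.
\end{lem}

\begin{proof}
By Lemma~\ref{monoid}, there is an $N$ such that $M^\flat$ is generated under the $\sigma_\gamma$ by its summands with $n\le N$. Let $Q$ be the quotient of $M$ by the submodule generated by $M(0),\dots,M(N)$. The surjection $M^\flat\to Q^\flat$ commutes with the $\sigma_\gamma$ and kills these summands. So $Q^\flat=0$.

By (Q1), the right module $A_n$ is filtered by the modules $\Hom(V^n,\nabla(\mu))$ with $\mu\in\Gamma_n$. Similarly, the left module $A_n$ is filtered by the modules $\Hom(\Delta(\lambda),V^n)$. Hence $Q(n)=A_n\otimes_nQ(n)\otimes_nA_n=0$ for all $n$.
\end{proof}

\begin{lem}\label{tame}
The Tambara modules $\bB_r$ and $\bP_r$ are tame.
\end{lem}

\begin{proof}
Put $U=V^r$. By Lemma~\ref{tor}(a), the $(n,\lambda,\mu)$-summand of $\bB_r^\flat$ is
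\[
\Hom(U\otimes\Delta(\lambda),U\otimes\nabla(\mu)).
\]
Send an element $\varphi$ of this summand to $\lead(\varphi)\otimes(\lambda,n)\in\End_\kk(U)\otimes\kk[\Gamma]$. The resulting map on $\bB_r^\flat$ is injective by Lemma~\ref{lt}, since different $\mu$ give different weights. We have $\sigma_\gamma\varphi=(1\otimes p)(\varphi\otimes f_\gamma g_\gamma)(1\otimes i)$, and so $\lead(\sigma_\gamma\varphi)=\lead(\varphi)$.

For $n\ge r$, the $(n,\lambda,\mu)$-summand of $\bP_r^\flat$ is
\[
\Hom(U\otimes V^{n-r},\nabla(\mu))\otimes_{n-r}\Hom(\Delta(\lambda),U\otimes V^{n-r}).
\]
By adjunction, a tensor $f\otimes_{n-r}g$ gives maps
\[
U'\otimes\Delta(\lambda)\longrightarrow V^{n-r}\longrightarrow U''\otimes\nabla(\mu),
\]
where $U'$ and $U''$ are the two duals of $U$. Both have underlying $\kk$-module $U^*$. Send the tensor to the leading term of the composite, tensored with $(\lambda,n)$. This defines an injection $\bP_r^\flat\to\End_\kk(U^*)\otimes\kk[\Gamma]$, by (Q2) and Lemmas~\ref{tor}(b) and~\ref{lt}.

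Explicitly, the leading term is the contraction of $g(v_\lambda)\in U\otimes V^{n-r}$ with the functional $\xi_\mu f$ along the factor $V^{n-r}$. Applying $\sigma_\gamma$ multiplies this by $\xi_\nu f_\gamma g_\gamma(v_\nu)=1$.
\end{proof}

\subsection{Locality}

\begin{theo}\label{quantumlocal}
If $V$ is a saturated tilting module, then the tower $A_n=\End(V^{\otimes n})$ is local. In particular, this holds for every nonzero module $V$ when the module category is semisimple.
\end{theo}

\begin{proof}
Each $\bB_r$ is finitely generated, by Lemmas~\ref{tamefg} and~\ref{tame}. Choose an exact sequence $0\to K\to P\to\bB_1\to0$, where $P$ is a finite sum of modules $\bP_a$. By the vanishing statement in Lemma~\ref{tor}(a), the map $K^\flat\to P^\flat$ is injective. Since $P$ is tame, so is $K$. Hence $K$ is finitely generated, by Lemma~\ref{tamefg}.
\end{proof}

\section{Basis theorem}\label{sec:basis}

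In this section, we give a presentation that does not involve cokernels, at generic or positive parameters. The idea is to add a second adjunction and to split \eqref{M} and \eqref{C} by inverting their Laplacians.

\subsection{The two-sided calculus}

Consider a local tower with a Mackey presentation. Suppose that we are also given a morphism of Tambara modules $\tr\colon\bB_1\to\bB_0$, and linear or conjugate-linear anti-involutions $*$ of the $A_n$ satisfying $(f\otimes g)^*=f^*\otimes g^*$.

Adjoin to $\fD^+$ a cap $\epsilon'\colon S_-S_+1_n\to1_n$ and a cup $\eta'\colon1_{n+1}\to S_+S_-1_{n+1}$. Impose the zigzag relations on these, together with
\begin{equation}\label{close}
\epsilon'\mu(g_i)=\epsilon_{a_i}([\tr g_i]\otimes1)\qquad\text{for all }i.
\end{equation}
Write the entries of $d_0$ and $d_1$ as sums of diagrams, absorbing scalars into coupons. Define $d_0^\dagger$ and $d_1^\dagger$ by transposing the matrices, reflecting the diagrams in a horizontal line, and replacing $\eta,\epsilon,[f]$ by $\epsilon',\eta',[f^*]$.

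\begin{defin}
Let $\fD$ be the resulting 2-category, with inverses adjoined for
\[
\Lambda=\epsilon\eta'\quad(n\ge1),\qquad\Lambda_0=d_0d_0^\dagger,\qquad\Lambda_1=d_0^\dagger d_0+d_1d_1^\dagger.
\]
Call the tower \emph{regular} if each map $\tr\colon A_{n+1}\to A_n$ is the counit of an adjunction in $\fB$, and the three resulting bimodule maps $\Lambda$, $\Lambda_0$, $\Lambda_1$ are invertible.
\end{defin}

The 2-category $\fD$ is finitely presented. If the tower is regular, then $\bF$ extends to a 2-functor $\fD\to\fB$.

\begin{prop}\label{ff}
If the tower is regular, then $\bF\colon\fD\to\fB$ is locally full and faithful.
\end{prop}

\begin{proof}
The map $d_0$ has the section $d_0^\dagger\Lambda_0^{-1}$. Since $d_0d_1=0$, we have $d_0\Lambda_1=\Lambda_0d_0$, and therefore
\[
1=d_0^\dagger\Lambda_0^{-1}d_0+d_1d_1^\dagger\Lambda_1^{-1}.
\]
Similarly, $t=\eta'\Lambda^{-1}$ is a section of $\epsilon$, and $(\epsilon\otimes1-1\otimes\epsilon)(t\otimes1)=1-t\epsilon$. Hence every linear 2-functor from $\fD$ sends \eqref{M} and \eqref{C} to cokernel sequences.

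Let $\fE$ be obtained from $\fD$ by freely adjoining cokernels. Its morphism categories consist of finitely presented presheaves, with composition extended by right exactness. The Yoneda embedding $\iota\colon\fD\to\fE$ is locally full and faithful, and it restricts to a realization. Theorem~\ref{presentation} gives a 2-functor $\bG$ and an isomorphism $\bG\bF\cong\iota$ on $\fD^+$.

This isomorphism is natural for $\epsilon'$ by \eqref{close}, since $d_0$ is an epimorphism. It is natural for $\eta'$ because a counit determines its unit. It is then natural for the adjoined inverses. So $\bG\bF\cong\iota$ on all of $\fD$.

Finally, $\bF$ extends to a cokernel-preserving 2-functor $\hat\bF\colon\fE\to\fB$. By the uniqueness in Theorem~\ref{presentation}, $\hat\bF\bG$ is isomorphic to the identity. Thus $\bG$ is injective on 2-morphism spaces, while $\bG\bF$ is bijective on them. The result follows.
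\end{proof}

\subsection{Positivity}

\begin{lem}\label{positive}
Let $\kk=\C$. Suppose that $*$ makes $A_0,\dots,A_{n+1}$ into $C^*$-algebras, and that $\tr(x^*x)$ is positive and nonzero for all nonzero $x$ in $A_1,\dots,A_{n+1}$. Suppose also that $\tr^a((f\otimes I_j)x)=\tr^a(x(f\otimes I_j))$ for $f\in A_a$ and $x\in A_{a+j}$. Then $\tr\colon A_{j+1}\to A_j$ is a counit for $j\le n$, and $\Lambda$, $\Lambda_0$, $\Lambda_1$ are invertible at the object $n$.
\end{lem}

\begin{proof}
Make $\bF(S_+1_j)$ and $\bF(S_-1_{j+1})$ into right Hilbert modules, with inner products $\tr(x^*y)$ and $x^*y$ respectively. Give $\bF(w)$ the tensor product structure. Taking adjoints is then compatible with horizontal composition.

The adjoint of $\bF(\eta)$ is $\tr$. So $\tr$ is a counit, and its unit is the adjoint of $\bF(\epsilon)$. By the last hypothesis, the adjoint of $\bF([f])$ is $\bF([f^*])$. Thus $\bF(d_k^\dagger)$ is adjoint to $\bF(d_k)$. The three maps are therefore Laplacians of complexes of finite-dimensional Hilbert spaces, taken at positions where these complexes are exact. Hence they are invertible.
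\end{proof}

In the semisimple case, a \emph{path of shape $w$} is a walk along the edges of the Bratteli diagram that goes up for each $S_+$ in $w$ and down for each $S_-$, reading from the right. Following \cite{Sav26}, a \emph{bridge} for parallel words $w,w'$ is a pair of paths of these shapes with the same endpoints.

\begin{theo}[Basis Theorem]\label{basis}
Let $\kk=\C$, and consider either
\begin{enumerate}
\item[(a)] one of the eight towers of Section~\ref{sec:diagram}, with $\delta$ transcendental, or
\item[(b)] the tower $\End_{U_q(\mathfrak g)}(V^{\otimes n})$, with $q>0$ real and $V$ any nonzero module.
\end{enumerate}
Let $\tr$ be the left partial trace. In case (a), use a Mackey presentation defined over $\Z[\delta]$. Then $\bF\colon\fD\to\fB$ is locally full and faithful, and it induces an equivalence $\Kar(\fD)\simeq\fB$. Each space $\fD(w,w')$ has a basis indexed by bridges.
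\end{theo}

\begin{proof}
We first check regularity. In case (b), the modules form a rigid $C^*$-tensor category, and the quantum partial trace satisfies the hypotheses of Lemma~\ref{positive}; see \cite[Ch.~2]{NT13}.

In case (a), fix $n$ and an integer $N\ge2n+2$. When $\delta=N$ and $j\le n+1$, the partition algebra on $j$ strands acts faithfully on $(\C^N)^{\otimes j}$; see \cite{HR05}. Reflection of diagrams becomes the adjoint, and $\tr$ becomes the usual partial trace. The other seven algebras embed in the partition algebra, compatibly with $*$ and $\tr$. In the four cases where open paths have value $1$, this embedding multiplies a diagram with $2k$ singletons by $N^{-k}$. So Lemma~\ref{positive} applies at $\delta=N$.

Now work over the local ring $R=\Q[\delta]_{(\delta-N)}$. For $j\le n+1$, the algebra $A_j$ is separable and the form $\tr^j(xy)$ is nondegenerate, since both statements hold over the residue field. Hence the maps $\tr$ in this range are counits over $R$. The three Laplacians at $n$ are endomorphisms of finitely generated $R$-modules. They are surjective by Nakayama's lemma, and hence invertible. Base change to our transcendental $\delta$ proves regularity.

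Local full faithfulness now follows from Proposition~\ref{ff}. The algebras $A_n$ are semisimple, so each bimodule is a summand of a sum of copies of $\bF(L_mR_n)$. This gives the equivalence. Finally, $\bF(w)$ is a direct sum of simple bimodules indexed by the paths of shape $w$, and the isomorphism type of a summand is given by the endpoints of its path. The preimages of the corresponding matrix units form the required basis.
\end{proof}

\section{Spiders}\label{sec:spiders}

In this last section, we apply locality to the monoidal category of tilting modules. We keep the notation of Section~\ref{sec:quantum}, and assume that the root datum is semisimple and simply connected.

For each fundamental weight $\omega_j$, choose a tilting module $T_j$ of highest weight $\omega_j$. Let $\mathcal W$ be the monoidal category whose objects are words in the $T_j$ and whose morphisms are all homomorphisms between the corresponding tensor products. Over $\Q(q)$, with the $T_j$ simple, this is Kuperberg's spider. Over any field, $\Kar(\mathcal W)$ is the category of all tilting modules.

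\begin{lem}\label{exists}
There is a saturated tilting module $V$ that is a finite direct sum of objects of $\mathcal W$, including the trivial module and every $T_j$.
\end{lem}

\begin{proof}
Let $h(\lambda)$ be the pairing of $\lambda$ with the sum of the positive coroots. The pairs $(\lambda,m)$ with $\lambda$ dominant and $h(\lambda)\le m$ form a finitely generated graded monoid. So, for all sufficiently divisible $N$, its $N$-th Veronese submonoid is generated in degree one. Choose such an $N$ with $N\ge h(\omega_j)$ for all $j$.

For each dominant $\lambda$ with $h(\lambda)\le N$, choose a word in the $T_j$ of highest weight $\lambda$. Let $V$ be the direct sum of these words. If $\lambda\in\Gamma_n$, then $h(\lambda)\le nN$, so $\lambda$ is a sum of $n$ dominant weights on which $h$ is at most $N$. The product of the corresponding words is a summand of $V^n$ of highest weight $\lambda$.
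\end{proof}

\begin{lem}\label{unit}
Suppose that the unit object is a retract of $X$, and that $\cA$ is finitely presented. Then the full subcategory $\cC$ on the tensor powers of $X$ is finitely presented.
\end{lem}

\begin{proof}
Choose $\iota\colon0\to1$ and $\pi\colon1\to0$ in $\cC$ with $\pi\iota=I_0$. The morphisms $e=\iota\pi$, $c=\iota\otimes I\otimes\pi$ and $c'=\pi\otimes I\otimes\iota$ belong to $\cA$. Let $\tilde\cC$ be obtained from $\cA$ by adjoining generators $\iota$ and $\pi$, subject to
\[
\pi\iota=I_0,\qquad\iota\pi=e,\qquad\iota\otimes I=c(I\otimes\iota),\qquad\pi\otimes I=(I\otimes\pi)c'.
\]
The last two relations move each $\iota$ and $\pi$ to the right edge of a diagram. The first two then show that every morphism $m\to n$ of $\tilde\cC$ has the form
\[
(I_n\otimes\pi^{\otimes(t-n)})\,x\,(I_m\otimes\iota^{\otimes(t-m)}),\qquad x\in(I_n\otimes e^{\otimes(t-n)})A_t(I_m\otimes e^{\otimes(t-m)}),
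\]
for all large $t$. For fixed $t\ge m,n$, each morphism $m\to n$ of $\cC$ has exactly one such expression. So $\tilde\cC\to\cC$ is an isomorphism.
\end{proof}

\begin{lem}\label{tietze}
Let $\cC$ and $\cC'$ be strict monoidal categories whose objects are the words in two finite alphabets, and suppose that $\Kar(\cC)$ and $\Kar(\cC')$ are monoidally equivalent. If $\cC$ is finitely presented, then so is $\cC'$.
\end{lem}

\begin{proof}
Write $\cC'$ as a filtered colimit of finitely presented monoidal categories $\cP$ with the same objects, and let $\Psi\colon\cP\to\cC'$ denote the canonical functors. The monoidal functor $\cC\to\Kar(\cC')$ is specified by finitely many idempotent matrices and morphisms, satisfying finitely many equations. So it lifts to $\Kar(\cP)$ for some $\cP$. We obtain a monoidal functor $\Theta\colon\cC'\to\Kar(\cP)$ such that $\Psi\Theta$ is monoidally isomorphic to the inclusion of $\cC'$ in $\Kar(\cC')$.

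After enlarging $\cP$, the components of this isomorphism at the finitely many letters $Y$ lift to isomorphisms $\Theta(Y)\cong Y$. Transporting $\Theta$ along their tensor products gives a strict monoidal functor $s\colon\cC'\to\cP$ that is the identity on objects and satisfies $\Psi s=\mathrm{id}$. Then $\cC'$ is the quotient of $\cP$ by the relations $g=s\Psi(g)$, one for each generator $g$ of $\cP$.
\end{proof}

\begin{theo}\label{spider}
For every semisimple Lie type, every commutative noetherian ring $\kk$ and every $q\in\kk^\times$, the monoidal category $\mathcal W$ is finitely presented. In particular:
\begin{enumerate}
\item[(a)] Kuperberg's spider is finitely presented in every type.
\item[(b)] In each type there is a finitely presented $\Z[q^{\pm1}]$-linear monoidal category whose specialization at any field and any nonzero $q$ has the category of tilting modules as its Karoubi envelope.
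\end{enumerate}
\end{theo}

\begin{proof}
Take $V$ as in Lemma~\ref{exists}. Its tower is local by Theorem~\ref{quantumlocal}. By Proposition~\ref{Afp} and Lemma~\ref{unit}, the category of tensor powers of $V$ is finitely presented. It has the same Karoubi envelope as $\mathcal W$, so Lemma~\ref{tietze} applies. Part (a) is the case $\kk=\Q(q)$. Part (b) follows from the case $\kk=\Z[q^{\pm1}]$ and the base change statement in (Q1).
\end{proof}

\end{document}
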